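\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Sn}{\mathcal S_n(A)}
\newcommand{\sSn}{\underline{\mathcal S_n(A)}}
\newcommand{\smod}{A\mbox{-}\underline{\rm mod}}
\newcommand{\tS}{\tau_{\mathcal S}}
\newcommand{\FS}{F_{\mathcal S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Flag}{{\bf Flag}\,}
\newcommand{\Lay}{{\bf Lay}}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\z}{\vec z}
\newcommand{\w}{\vec\omega}
\newcommand{\s}{\hfill\blacksquare}

\begin{document}
\title[Periods in monomorphism categories]{Periods of Auslander-Reiten translations\\ in monomorphism categories}
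\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a selfinjective Nakayama algebra $\A(m,t)$ over any field, or a commutative uniserial ring of length $t$ such as $\Z/p^t$. We find all the periods of the indecomposable objects of the stable monomorphism category $\sSn$ under the Auslander-Reiten translation $\tS$ and under the Serre functor $\FS$. In particular, the upper bounds of Xiong, Zhang and Zhang are replaced by the exact orders. If $(n-1)(t-2)>4$, every divisor of the order is the period of infinitely many indecomposable objects. Otherwise a single congruence decides which divisors occur.
\end{abstract}

\maketitle

\centerline{\bf Introduction}
\vskip10pt

We fix integers $n\ge2$, $m\ge1$, $t\ge2$, and put
$$h=n+1,\qquad \chi=(n-1)(t-2)-4=ht-2h-2t.$$
For an Artin algebra $A$, the monomorphism category $\Sn$ consists of the chains $X_1\supseteq\dots\supseteq X_n$ of finitely generated $A$-modules. If $A$ is selfinjective, its stable category $\sSn$ is triangulated. The Auslander-Reiten translation $\tS$ and the Serre functor, which is $\FS=\Omega_{\mathcal S}^{-1}\tS$ on objects, then permute the isomorphism classes of objects of $\sSn$. The {\it period} of an object is the length of its orbit, and the {\it order} of a functor always means its order on objects.

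C. M. Ringel and M. Schmidmeier [RS1] expressed $\tS$ through the translation of $A$-mod for $n=2$, and deduced $\tS^6X\cong X$ over commutative uniserial rings. B.-L. Xiong, P. Zhang and Y.-H. Zhang [XZZ] extended the formula to all $n$. Their periodicity theorem for the selfinjective Nakayama algebra $\A(m,t)$, with $m$ simple modules and Loewy length $t$, reads as follows ([XZZ], Corollaries 3.6 and 4.4). The order of $\tS$ divides $mh$ for odd $n$, and $2mh$ for even $n$. The order of $\FS$ divides $mh/(m,t,h)$ for $t\ge3$, and $mh/(m,n-1)$ for $t=2$.

Since then, J. Brightbill and V. Miemietz [BM] have described $\FS$ as a functor and obtained fractional Calabi-Yau properties, and X.-H. Luo and S. Zhu [LZ] have treated exact categories for $n=2$. D. Kussin, H. Lenzing and H. Meltzer [KLM1, KLM2] identified the $\Z$-graded analogue of $\sSn$ with a stable category of vector bundles on a weighted projective line, where the translation is a degree shift. As to the periods that actually occur, Auslander-Reiten quivers are known in small cases with $\chi\le0$; see [RS2], [XZZ] and the survey [K]. K. Schlegel [Sc] recently reduced $\mathcal S_2(\Z/p^6)$ to $\mathcal S_2(\mathbb F_p[z]/z^6)$. In the wild range $\chi>0$ we know of no earlier determination of the periods. For $n=2$ and $m=1$, for instance, [RS3] records that they lie among $1,2,3,6$.

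\vskip10pt

This paper determines the periods for all $n,m,t$. We work over an arbitrary complete discrete valuation ring, so that $\A(m,t)$ and the commutative uniserial rings (for which $m=1$) are treated together. The orders of $\tS$ and $\FS$ are
$$N_\tau=\begin{cases}\dfrac{mh}{(m,\chi/2)},& n\text{ odd or }t=2,\\[1em] \dfrac{2mh}{(m,\chi)},& n\text{ even and }t\ge3,\end{cases}
\qquad\quad N_F=\frac{mh}{(m,\ ht-h-t)}.$$
{\it If $\chi>0$, the periods are exactly the divisors of $N_\tau$, respectively $N_F$. If $\chi\le0$, the $\tS$-periods are the divisors $d$ of $N_\tau$ with $2mh\mid d\chi$, and the $\FS$-periods are the divisors $d$ of $N_F$ with $mh\mid d(ht-h-t)$.} This is Theorem 4.2. The same is done for every product of powers of $\tS$, $\Omega_{\mathcal S}$ and the rotation of the quiver (Theorem 4.1).

The orders follow quickly once $\tS$ is written as a degree shift, as in [KLM1]. The main work lies in deciding which divisors occur. For $\chi>0$ the graded category has no $\tau$-periodic objects, and we construct objects with prescribed symmetry directly. We do not treat general selfinjective algebras.

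\vskip10pt

Section 1 identifies $\sSn$ with a category of matrix factorizations graded by a finite abelian group $G$. In Section 2 we show that for $\chi>0$ every cyclic subgroup of $G$ is the stabilizer of an indecomposable object (Theorem 2.3). The objects are modelled on the band modules of [GP] and [BR]. Section 3 shows that for $\chi\le0$ all stabilizers lie in a subgroup of order at most $8$ (Theorem 3.1). The periods are computed in Section 4. The valuation estimates needed for Lemma 2.2 are carried out in the Appendix.

\section{\bf Basics of factorization categories}

\subsection{} Let $O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$. Then $V=O[z]/(z^m-\pi)$ is a complete discrete valuation ring, graded by $\Z/m$ with $\deg z=1$. We normalize its valuation by $v(z)=2$. Degree shifts are defined by $M(j)_i=M_{i+j}$.

From now on $A=\A_O(m,t)$ is the basic Artin algebra whose modules are the $\Z/m$-graded $V/z^t$-modules. For $O=k[[\pi]]$ this is $\A(m,t)$. For $m=1$ it is $O/\pi^t$, and every commutative uniserial ring has this form [H].

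The indecomposable nonprojective modules are the shifts of $V/z^b$, $0<b<t$. On $\smod$ we have $\Omega^2\cong(-t)$, and the Nakayama functor is $(t-1)$. Hence $\tau\cong(-1)$ as functors.

For $X\in\Sn$, let $\underline X$ be the induced chain of morphisms in $\smod$, and let ${\bf Cok}X$ be the chain of epimorphisms $X_1/X_2\leftarrow\dots\leftarrow X_1/X_n\leftarrow X_1$. Clearly $\underline{\Omega_{\mathcal S}X}\cong\Omega\underline X$. We use Theorem 3.4$(i)$ and Corollary 2.6 of [XZZ] (see also [GKKP] for the latter):
\begin{equation}
\underline{\tS X}\cong\tau\,\underline{{\bf Cok}X};\qquad
\underline X\cong\underline Y\ \Longrightarrow\ X\cong Y\text{ in }\sSn.
\end{equation}
As in [XZZ], ${\bf m}_a(M)$ denotes the chain with $X_1=\dots=X_a=M$ and $X_i=0$ for $i>a$.

\subsection{} Consider the abelian groups
$$L=\langle\x,\y,\z\mid 2\x=h\y=t\z\rangle,\qquad G=L/\Z m\z,$$
and put $\w=\x-\y-\z$. Every element of $G$ is uniquely of the form $a\x+b\y+c\z$ with $0\le a<2$, $0\le b<h$, $c\in\Z/m$. It is {\it even} if $a=0$, and {\it odd} otherwise. The even elements form a subgroup $G^+$.

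Define $\delta:L\to\Z$ by $\delta(\x)=ht$, $\delta(\y)=2t$, $\delta(\z)=2h$. Then $\delta(\w)=\chi$. The kernel $T$ of the induced map $G\to\Z/2mh$ is isomorphic to the kernel of $\delta$, which has order $2ht/{\rm lcm}(2,h,t)$.

Grade $S=V[[y]]$ by $G$, with $\deg y=\y$ and $\deg z=\z$. A {\it factorization} $X=(E,D)$ is a graded free $S$-module $E$ of finite rank with an endomorphism $D$ of degree $\x$ such that $D^2=z^t-y^h$. Morphisms have degree $0$ and commute with $D$. Those of the form $Ds+sD$ are null-homotopic. The homotopy category $\T$ is triangulated, $G$ acts on it by degree shift, and the suspension is isomorphic to $(\x)$. Write
$$\St(X)=\{g\in G\mid X(g)\cong X\text{ in }\T\}.$$

Split $E=E^+\oplus E^-$ according to parity. By the graded form of Eisenbud's theorem [E], $X\mapsto U=E^+/DE^-$ is a triangle equivalence from $\T$ to the stable category of $G^+$-graded modules over $C=S/(z^t-y^h)$ which are free of finite rank over $V$.

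Put $U^i=\bigoplus_{j\in\Z/m}U_{-i\y+j\z}$. Regarding $y:U^{i+1}\to U^i$ as an inclusion, such a module is the same as a chain of graded $V$-lattices
$$\dots\supseteq U^0\supseteq U^1\supseteq\cdots,\qquad U^{i+h}=z^tU^i.$$
The indecomposable projective ones are the chains of rank one that are constant on $h$ consecutive indices. Define
$$\Flag U=(U^1/U^h\supseteq\dots\supseteq U^n/U^h)\in\Sn.$$

\begin{prop}
The functor ${\bf Flag}$ induces a triangle equivalence $\T\to\sSn$. Under it,
$$\tS X\cong X(\w),\qquad \FS X\cong X(\w+\x).$$
If $t=2$, then $X(\x-\z)\cong X$ for all $X$.
\end{prop}

\noindent{\bf Proof.} The functor is exact. It sends the indecomposable projective chains to $0$ or to the indecomposable projective objects ${\bf m}_a(P)$, and all of these occur. It is dense: cover $X_1$ by a graded free $V$-module $U^1$, and take the preimages of $X_2,\dots,X_n,0$. It is full, since $U^1$ is free. If $\Flag\varphi=0$ for $\varphi:U\to U'$, then $\varphi$ factors through the projective subchain of $U'$ whose terms with index $1,\dots,h$ equal $U'^h$. This gives the equivalence.

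We have $U(-\y)^i=U^{i+1}$, and $U^1/U^{h+1}$ is a projective $A$-module. So the exact sequences
$$0\to U^{i+1}/U^{h+1}\to U^1/U^{h+1}\to U^1/U^{i+1}\to0,\qquad 1\le i\le n,$$
show that $\underline{{\bf Cok}\,\Flag U}\cong\Omega^{-1}\underline{\Flag U(-\y)}$. Since $\tau\cong(-1)$, both formulas follow from (1.1). For $t=2$ we have $\Omega^{-1}\cong(1)$ on $\smod$, and (1.1) gives the last assertion. $\s$

\vskip5pt

We identify $\T$ with $\sSn$. Put $\overline G=G$ if $t\ge3$, and $\overline G=G/\langle\x-\z\rangle$ if $t=2$.

\subsection{} The {\it layers} $\Lay_iX=U^i/U^{i+1}$ define triangle functors $\T\to\smod$. They satisfy $\Lay_{i+h}X\cong(\Lay_iX)(-t)$ and
\begin{equation}
\Lay_i\,X(a\x+b\y+c\z)\cong\Omega^{-a}(\Lay_{i-b}X)(c).
\end{equation}

\begin{lem}
Let $P_{a,b}={\bf m}_a(V/z^b)$, where $0<a<h$ and $0<b<t$.

$(i)$ The $\y$-coefficient of any element of $\St(P_{a,b})$ is $0$ or $h/2$, and it is $0$ if $2a\ne h$.

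$(ii)$ If $2a=h$, then $\x-a\y\in\St(P_{a,b})$. If $2b=t$, then $\x-b\z\in\St(P_{a,b})$.

$(iii)$ The stabilizer of $P_{1,1}$ in $\overline G$ is trivial.
\end{lem}

\noindent{\bf Proof.} Put $M=V/z^b$. Among the layers of $P_{a,b}$ with index $1,\dots,h$, only $\Lay_a=M$ and $\Lay_h=\Omega M$ are nonzero. By (1.2), the $\y$-coefficient must preserve $\{0,a\}\subseteq\Z/h$, which gives $(i)$.

By (1.1), any object with these layers is isomorphic to $P_{a,b}$. Now $(ii)$ and $(iii)$ follow from (1.2) and $\Omega M\cong(V/z^{t-b})(-b)$. $\s$

\section{\bf Band objects}

In this section $\chi\ge0$, and hence $t\ge3$.

\subsection{} Let $l\in G$, and let $a\in\frac t2+\Z$ with $|a|\le1$. The {\it block} $B(l,a)$ is the free $V$-module on a vector $e$ of degree $l$ and {\it weight} $a$, and a vector $e'$ of degree $l+(\frac t2-a)\z-\x$ and weight $-a$. It carries the map
$$\partial_0e=z^{t/2+a}e',\qquad\partial_0e'=z^{t/2-a}e,$$
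which has degree $\x$ and square $z^t$. The two vectors play symmetric roles, and we identify
\begin{equation}
B(l,a)=B(l+(\tfrac t2-a)\z-\x,\ -a).
\end{equation}
Note that $B(l,a)(g)=B(l-g,a)$. If $a\ne0$, no nonzero $g$ fixes this block, since only one of its two vectors has positive weight.

Denote the even and the odd vector of a block $B_i$ by $e_i^+$ and $e_i^-$, and their weights by $a_i$ and $-a_i$. A pair $(B_i,B_{i+1})$ is a {\it step} if $\epsilon_i=|a_i+a_{i+1}|$ is $0$ or $1$, and the $V$-linear map
$$e_i^\pm\mapsto z^{\kappa_i^\pm}e^\pm_{i+1},\qquad 2\kappa_i^\pm=t-2-\epsilon_i\pm(a_i-a_{i+1}),$$
has degree $\y$. The $\kappa_i^\pm$ are nonnegative integers. Shifts of steps are steps. Comparing degrees, we find the following steps starting at $B(l,a)$, whenever the target is defined:
\begin{equation}
\begin{array}{ll}
\text{plain, to }B(l-\w,a),&\epsilon=0;\\
\text{down, to }B(l-\w,a-1),&\epsilon=1;\\
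\text{up, to }B(l-\w+\z,a+1),&\epsilon=1.
\end{array}
\end{equation}

Consider a cyclic sequence $w=(B_i)_{i\in\Z/r}$ in which all $(B_i,B_{i+1})$ are steps. An index $i$ with $\epsilon_i=1$ is a {\it break}. Cutting after each break divides $\Z/r$ into {\it runs}. We call $w$, together with a unit $\lambda\in O$, a {\it band} in the following two cases.

\vskip5pt
(W) $\chi>0$, $\lambda=1$, there is a break, and every run has more than $h$ elements.

(T) $\chi=0$, there is no break, all $|a_i|\le\frac12$, and $\lambda^{hr}-1$ is a unit.
\vskip5pt

\subsection{} For a band $w$, put $M=\bigoplus B_i=M^+\oplus M^-$, and define $\xi e_i^\pm=\lambda z^{\kappa_i^\pm}e_{i+1}^\pm$. For computations we adjoin a fourth root of $z$ to the fraction field of $V$, and write $\zeta=z^{1/2}$, so that $v(\zeta)=1$. In the basis $\hat e_i^\pm=\zeta^{\mp a_i}e_i^\pm$ we have
\begin{equation}
\partial_0\hat e_i^\pm=\zeta^t\hat e_i^\mp,\qquad \xi\hat e_i^\pm=\lambda\zeta^{t-2-\epsilon_i}\hat e_{i+1}^\pm.
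\end{equation}
In particular $\xi$ commutes with $\partial_0$.

For $j\le h$, the number $b$ of breaks among $i,\dots,i+j-1$ is at most $1$, and
$$\xi^je_i^\pm=\lambda^j\zeta^{j(t-2)-b\pm(a_i-a_{i+j})}e_{i+j}^\pm.$$
Here $b+|a_i-a_{i+j}|$ is at most $1$ in case (T), and at most $2$ in case (W). (For even $t$ and $b=1$, one of $a_i,a_{i+j}$ is $0$.) The exponent of $\zeta$ is even. Since $h(t-2)=2t+\chi$ and $(h-2)(t-2)=\chi+4$, we obtain
\begin{equation}
\xi^hM\subseteq z^tM,\qquad \xi^jM\subseteq zM\ \text{ if }\ 2j\ge h-2.
\end{equation}

If $w$ has $b$ breaks in all, then $(z^{-t}\xi^h)^r$ is the scalar $\lambda^{hr}\zeta^{r\chi-hb}$. This scalar lies in $zV$ in case (W), and equals $\lambda^{hr}$ in case (T). So in both cases $u=1-z^{-t}\xi^h$ is an automorphism of $M$, of degree $0$.

Define $\partial=\partial_0u$ on $M^+$, and $\partial=\partial_0$ on $M^-$. Then $\partial\xi=\xi\partial$ and $\partial^2=z^t-\xi^h$. Hence we get a factorization $X_w$ on $(S\otimes_VM)\oplus(S\otimes_VM)(\x-\y)$, with
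$$D=\begin{pmatrix}\partial&y-\xi\\-q&-\partial\end{pmatrix},\qquad q=\sum_{i+j=h-1}y^i\xi^j.$$

\begin{lem}
We have $X_w(g)\cong X_{w(g)}$ for $g\in G$, where $w(g)=(B_i(g))_i$.
\end{lem}

\noindent{\bf Proof.} This is clear for even $g$. For odd $g$, the only difference is that $\partial$ is replaced by the map $\tilde\partial$ which is $\partial_0$ on $M^+$ and $\partial_0u$ on $M^-$. Let $\rho$ be $u$ on $M^+$ and $1$ on $M^-$. Then $\rho\partial=\tilde\partial\rho$ and $\rho\xi=\xi\rho$. So ${\rm diag}(\rho,\rho)$ is the required isomorphism. $\s$

\vskip5pt

The next lemma is proved in the Appendix. Primes refer to the band $w'$.

\begin{lem}
Let $w,w'$ be bands with the same $\lambda$. Then $X_w\ne0$ in $\T$. Every morphism $X_w\to X_{w'}$ is homotopic to one that is congruent modulo $(y,z)$ to $\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha\end{smallmatrix}\right)$, where $\alpha:M\to M'$ is $V$-linear of degree $0$ and has the following properties. Write $\alpha\hat e_i^\pm=\sum_j\alpha^\pm_{ji}\hat e_j'^\pm$.

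$(i)$ We have $v(\alpha_{ji}^\pm)\ge0$. Let $c_{ji}^\pm\in k$ be the residue of $\alpha_{ji}^\pm$.

$(ii)$ We have $\epsilon'_jc_{ji}^\pm=\epsilon_ic^\pm_{j+1,i+1}$.

$(iii)$ If $\epsilon_i=\epsilon_j'=0$ and $a_i=a_j'$, then $c_{ji}^\pm=c_{j+1,i+1}^\pm$.

$(iv)$ If $i$ is the first element of a run, or in case {\rm(T)}, then $c_{ji}^+=c_{ji}^-$, and this element is $0$ unless $a_i=a_j'$.
\end{lem}

The coefficient of $e_j'^\pm$ in $\alpha e_i^\pm$ is $\zeta^{\pm(a_i-a_j')}\alpha_{ji}^\pm$. By $(i)$, it can be a unit only if $\pm a_j'\ge\pm a_i$. If it is a unit and $a_j'=a_i$, then $B_j'=B_i$, because $\alpha$ has degree $0$.

\subsection{} We come to the main construction.

\begin{thm}
Let $\chi>0$ and $g\in G$. There are infinitely many pairwise nonisomorphic indecomposable objects $X\in\T$ with $\St(X)=\langle g\rangle$.
\end{thm}

\noindent{\bf Proof.} {\bf Step 1.} Let $w,w'$ be bands, and let $\alpha$ be as in Lemma 2.2. Let $o(i)$ be the number of successors of $i$ in its run, minus the number of its predecessors in that run. Label $e_i^\pm$ by $(\pm a_i,o(i))$, and order the labels lexicographically.

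Suppose that $a_i=a_j'$ and $c_{ji}^\pm\ne0$. By Lemma 2.2$(iii)$, these conditions persist when $(j,i)$ is moved to $(j+1,i+1)$ or to $(j-1,i-1)$, as long as both indices stay in their runs. For any such pair, Lemma 2.2$(ii)$ shows that if $j$ is a break then so is $i$, and that if $i-1$ is a break then so is $j-1$. Hence $j$ has at least as many successors in its run as $i$, and at most as many predecessors.

Thus $o'(j)\ge o(i)$. If equality holds, then $i$ and $j$ occupy the same place in runs of the same length, and we call the pair $(j,i)$ {\it aligned}. We conclude that, modulo $z$, the map $\alpha$ strictly increases labels, apart from its entries at aligned pairs.

It follows that {\it an isomorphism $\varphi:X_w\to X_{w'}$ in $\T$ has an aligned pair}. Indeed, let $\psi$ be a homotopy inverse, and take both in the form of Lemma 2.2. If $\varphi$ has no aligned pair, then $\psi\varphi$ is nilpotent modulo $(y,z)$. So $1-\psi\varphi$ is both invertible and null-homotopic, contrary to $X_w\ne0$.

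\vskip5pt

{\bf Step 2.} Let $a=1$ for even $t$, and $a=\frac12$ for odd $t$. By (2.1) and (2.2), the following walks lead from $B(l,a)$ to $B(l+l',a)$:
$$\begin{array}{ll}
\text{one plain step},&l'=-\w;\\
\text{down, then up},&l'=\z-2\w;\\
2a\text{ steps down},&l'=(\frac t2+a)\z-\x-2a\w.
\end{array}$$
These three elements generate the finite group $G$, also as a monoid. So there is a sequence of steps from $B_0=B(0,a)$ to $B_p=B_0(g)$ whose last step is a break.

A string of $|G|$ plain steps returns to its starting block. By inserting such strings before the breaks, we arrange that the runs in $0,\dots,p-1$ have pairwise different lengths, all greater than $h$. Put $B_{i+p}=B_i(g)$ and $r=p\,|\langle g\rangle|$. This defines a band $w$. Since $w(g)$ is a rotation of $w$, Lemma 2.1 gives $g\in\St(X_w)$.

\vskip5pt

{\bf Step 3.} Let $w'=w(g')$, and suppose that $\alpha$ has an aligned pair $(j,i)$, with nonzero entry $c$. The choice of lengths forces $j=i+sp$ for some $s$. Hence $\epsilon'_{j+\nu}=\epsilon_{i+\nu}$ for all $\nu$.

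Move the pair to the beginning of the two runs, and then around the band. Within runs apply Lemma 2.2$(iii)$, and at breaks apply $(ii)$ and $(iv)$. We get
$$c^+_{j+\nu,i+\nu}=c^-_{j+\nu,i+\nu}=c,\qquad a'_{j+\nu}=a_{i+\nu}\qquad\text{for all }\nu.$$
Therefore $B_{i+\nu}=B'_{j+\nu}=B_{i+\nu}(sg+g')$ for all $\nu$. Some of these blocks have nonzero weights, so $g'=-sg$. By Step 1, this proves $\St(X_w)=\langle g\rangle$.

Now take $g'=0$. Then every aligned pair has $sg=0$, that is, $j=i$ in $\Z/r$. By the displayed formula, all diagonal entries of $\alpha$ have the same residue. So, modulo $(y,z)$, every endomorphism $\varphi$ in the form of Lemma 2.2 is a scalar plus a nilpotent map. Hence $\varphi$ or $1-\varphi$ is invertible, and $X_w$ is indecomposable in $\T$.

Finally, bands with disjoint sets of run lengths admit no aligned pairs. By Step 1 they give nonisomorphic objects, and Step 2 provides infinitely many such bands. $\s$

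\begin{prop}
If $\chi=0$, there is an indecomposable object $H\in\T$ with $\w\in\St(H)$.
\end{prop}

\noindent{\bf Proof.} Take $a\in\{0,\frac12\}$ with $a\in\frac t2+\Z$. Let $w$ consist of the blocks $B_i=B(-i\w,a)$, where $r$ is the number of distinct blocks of this form.

Assume first that some $\lambda$ satisfies (T). Then $X_w(\w)\cong X_w$ by Lemma 2.1. The blocks are distinct. So by Lemma 2.2 and the remark following it, $\alpha$ is modulo $z$ the sum of a diagonal map and a map that increases weights. By $(iii)$ and $(iv)$, the diagonal map is a scalar. As before, $X_w$ is indecomposable.

If there is no such $\lambda$, then $k$ is finite. Construct $X_w$ over a large unramified Galois extension $O'$ of $O$, and let $X$ be its restriction to $O$. Then $O'\otimes_OX$ is the direct sum of the Galois conjugates of $X_w$. Let $H$ be an indecomposable summand of $X$. Some conjugate of $X_w$ is a summand of $O'\otimes_OH$. Restricting again, we see that $X$ is a direct sum of copies of $H$. Hence $X(\w)\cong X$ implies $H(\w)\cong H$. $\s$

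\section{\bf The finite and the tubular cases}

In this section $\chi\le0$. We reduce indecomposable objects to graded ones, by an argument similar to Langton's semistable reduction [La]. For $n=2$ and $m=1$, the corresponding statement over a field is due to [RS2], and the passage to other uniserial rings is due to [Sc].

\subsection{} Embed $L$ into $\widetilde G=G\times\Z$ by $l\mapsto(l,\delta(l))$. Then $(g,0)\in L$ if and only if $g\in T$. A $\widetilde G$-graded factorization of $z^t-y^h$ over $k[y,z]$ is the same as a $\widetilde G$-graded maximal Cohen-Macaulay module over $k[x,y,z]/(x^2+y^h-z^t)$. An indecomposable one is supported on a single coset of $L$, so it is a shift of an $L$-graded one.

We recall three results of W. Geigle and H. Lenzing, for algebraically closed $k$ ([GL], Theorem 5.1, Section 2.2 and Proposition 5.5). The $L$-graded maximal Cohen-Macaulay modules are equivalent to the vector bundles on the weighted projective line of type $(2,h,t)$. There, $\Ext^1(B,B')$ is dual to $\Hom(B',B(\w))$. For $\chi\le0$, every indecomposable bundle is semistable.

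Thus every indecomposable $\widetilde G$-graded factorization $B$ has a slope $\mu(B)$, normalized so that $\mu(B(g,j))=\mu(B)+j$, and
\begin{equation}
\begin{aligned}
\Hom(B,B')\ne0\ &\Longrightarrow\ \mu(B)\le\mu(B'),\\
\Ext^1(B,B')\ne0\ &\Longrightarrow\ \mu(B')\le\mu(B)+\chi\le\mu(B).
\end{aligned}
\end{equation}
This remains true over any $k$. Indeed, the indecomposable summands of $B\otimes_k\bar k$ are conjugate under ${\rm Aut}(\bar k/k)$, so they have the same slope.

For arbitrary $\widetilde G$-graded factorizations put
$$e(B,B')=\sum_{\gamma\in\widetilde G}\dim_k\underline{\Hom}(B,B'(\gamma)),\qquad e(B)=e(B,B).$$
These numbers are finite by (3.1), since $\underline{\Hom}(B,B')=\Ext^1(B,B'(-\x))$. They do not change when direct summands are shifted. If $0\to B''\to Y\to B'\to0$ is exact and does not split, the long exact sequences give
\begin{equation}
e(Y)\le e(B'\oplus B'',Y)<e(B'\oplus B'').
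\end{equation}
The second inequality is strict because the identity of $B'$ does not lift to $Y$.

\subsection{} Define a valuation on $S$ by $\nu(\sum c_iy^i)=\min_i(2ti+h\,v(c_i))$, where $c_i\in V$. Its associated graded ring is $k[y,z]$, with the $\widetilde G$-grading above.

A homogeneous basis $(e_i)$ of $E$ and integers $\nu_i$ define a filtration of $E$, by $\nu(\sum s_ie_i)=\min_i(\nu(s_i)+\nu_i)$. The {\it order} of a map $\varphi$ between such filtered modules is $\min_i(\nu(\varphi e_i)-\nu_i)$. A factorization $X=(E,D)$ with such a filtration is {\it weighted} if $D$ has order at least $ht$. The associated graded object $\overline X$ is then a $\widetilde G$-graded factorization over $k[y,z]$.

\begin{thm}
If $\chi\le0$, then $\St(X)\subseteq T$ for every indecomposable $X\in\T$.
\end{thm}

\noindent{\bf Proof.} {\bf Step 1.} Every object of $\T$ is represented by a weighted factorization. Indeed, $P_{a,b}$ is obtained from the chain with $U^1=\dots=U^a=V$ and $U^{a+1}=\dots=U^h=z^bV$. This chain has the presentation matrix
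$$\begin{pmatrix}z^b&-y^a\\-y^{h-a}&z^{t-b}\end{pmatrix},$$
of determinant $z^t-y^h$. The matrix is homogeneous for $L$, so $\delta$ provides weights.

Shifts of weighted factorizations are weighted. So is the cone of any morphism between them, once a large constant is added to the weights of the target. Finally, every $X\in\Sn$ is an iterated extension of the objects ${\bf m}_a(X_a/X_{a+1})$, where $X_{n+1}=0$. This proves the claim.

\vskip5pt

{\bf Step 2.} Represent the given indecomposable object by a weighted $X$ such that $(e(\overline X),{\rm rank}\,E)$ is lexicographically minimal. We claim that $\overline X$ is indecomposable.

Otherwise write $\overline X=B'\oplus B''$, where $B'$ is an indecomposable summand of maximal slope and $B''\ne0$. Lifting bases, we get $E=E'\oplus E''$ and
$$D=\begin{pmatrix}D'&f\\f'&D''\end{pmatrix},$$
where $f$ and $f'$ have order greater than $ht$. The equation for $D^2$ gives $D'f+fD''=0$. So if $f$ has order $ht+j$, its initial form defines an element of $\Ext^1(B'',B'(0,j))$. This group vanishes by (3.1). Hence conjugation by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, for a suitable $s$ of order $j$, raises the order of $f$ and does not change $\overline X$. By completeness we may assume that $f=0$.

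Now let $f'$ have order $ht+j$. Suppose that its initial form defines a nonzero element of $\Ext^1(B',B''(0,j))$. Subtracting $j$ from the weights on $E''$ gives a new weighting of $X$, whose associated graded object is the corresponding nonsplit extension. By (3.2), this contradicts minimality.

So the order of $f'$ can always be raised, by conjugation with a lower triangular matrix. In the limit $f'=0$. Then $X$ is the direct sum of two weighted factorizations, with associated graded objects $B'$ and $B''$. One of them represents the given object, which again contradicts minimality.

\vskip5pt

{\bf Step 3.} For $g\in G$, give $X(g)$ the weights of $X$. Its associated graded object $\overline X(g,0)$ has the same slope as $\overline X$. Applying (3.1) to initial forms, we see that all morphisms between $X$ and $X(g)$ have order at least $0$.

In particular, an idempotent endomorphism of $X$ induces $0$ or $1$ on $\overline X$, and so is $0$ or $1$. Hence the endomorphism ring of the factorization $X$ is local. The null-homotopic endomorphisms form a proper ideal of it. Therefore every homotopy equivalence $X\to X(g)$ is an isomorphism of factorizations, and induces $\overline X\cong\overline X(g,0)$. As $\overline X$ is supported on one coset of $L$, we get $(g,0)\in L$, that is, $g\in T$. $\s$

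\subsection{} Let $\overline T$ be the image of $T$ in $\overline G$. In the next lemma, stabilizers are taken in $\overline G$.

\begin{lem}
Let $\chi\le0$, and let $K'\subseteq K$ be cyclic subgroups of $\overline T$. Then $\St(X)\cap K=K'$ for some indecomposable $X\in\T$.
\end{lem}

\noindent{\bf Proof.} For $K'=0$ take $P_{1,1}$.

We need one more object. If $c=(h,t)\ge3$, let $W$ be given by the chain $U^i=z^{(t/c)\lceil ic/h\rceil}V$. It is fixed by $\frac hc\y-\frac tc\z$. Its nonzero layers are uniserial of length $t/c<t/2$. Hence $W\ne0$, and by (1.2) no odd element fixes $W$. It is indecomposable, since $U^1$ has rank one.

It remains to go through the cases with $\overline T\ne0$, using Lemma 1.2 and Proposition 2.4.

If $t=2$ and $h$ is even, or if $(h,t)=(4,3)$, then $\overline T=\langle\x-\frac h2\y\rangle$ has order $2$ and fixes $P_{h/2,1}$. For $(h,t)=(3,4)$, the group $T=\langle\x-2\z\rangle$ has order $2$ and fixes $P_{1,2}$. For $(3,3)$, the group $T=\langle\y-\z\rangle$ has order $3$ and fixes $W$.

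For $(3,6)$ and $(6,3)$, the group $T=\langle\w\rangle$ has order $6$. It fixes $H$. Its subgroup of order $3$ is $\St(W)$. Its subgroup of order $2$ is $\St(P_{1,3})$, respectively $\St(P_{3,1})$.

For $(4,4)$ we have $T\cong\Z/4\times\Z/2$. The maximal cyclic subgroups are generated by $\y-\z$, $\w$, $\x-2\y$ and $\x-2\z$. They fix $W$, $H$, $P_{2,1}$ and $P_{1,2}$, respectively. The only other nonzero cyclic subgroup is $\langle2\y-2\z\rangle$. It fixes $P_{2,2}$, whereas $\y-\z$ and $\w$ do not. $\s$

\section{\bf Periods of the translation and of the Serre functor}

\subsection{} We first treat an arbitrary degree shift.

\begin{thm}
Let $A=\A_O(m,t)$, and let $g\in\overline G$ have order $N$. Then $X\mapsto X(g)$ has order $N$ on the objects of $\sSn$.

$(i)$ If $\chi>0$, the periods of the indecomposable objects are exactly the divisors of $N$. Each divisor occurs for infinitely many isomorphism classes.

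$(ii)$ If $\chi\le0$, the periods of the indecomposable objects are exactly the divisors $d$ of $N$ with $d\,\delta(g)\equiv0\pmod{2mh}$.
\end{thm}

\noindent{\bf Proof.} By Proposition 1.1, every period divides $N$. By Lemma 1.2$(iii)$, the object $P_{1,1}$ has period $N$. For $d\mid N$, an object $X$ has period $d$ if and only if $\St(X)\cap\langle g\rangle=\langle dg\rangle$. So $(i)$ follows from Theorem 2.3, applied to $dg$.

The congruence in $(ii)$ says that $dg\in\overline T$. It is necessary by Theorem 3.1. It is sufficient by Lemma 3.2, with $K=\langle g\rangle\cap\overline T$ and $K'=\langle dg\rangle$. $\s$

\begin{thm}
Let $A=\A_O(m,t)$. The orders of $\tS$ and $\FS$ on the objects of $\sSn$ are
$$N_\tau=\begin{cases}mh/(m,\chi/2),& n\text{ odd or }t=2,\\ 2mh/(m,\chi),& n\text{ even and }t\ge3,\end{cases}
\qquad N_F=\frac{mh}{(m,\ ht-h-t)}.$$

$(i)$ If $\chi>0$, every divisor of $N_\tau$ is the $\tS$-period of infinitely many indecomposable objects, and every divisor of $N_F$ is the $\FS$-period of infinitely many indecomposable objects.

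$(ii)$ If $\chi\le0$, the $\tS$-periods of the indecomposable objects are the $d\mid N_\tau$ with $2mh\mid d\chi$. Their $\FS$-periods are the $d\mid N_F$ with $mh\mid d(ht-h-t)$.
\end{thm}

\noindent{\bf Proof.} Apply Theorem 4.1 to $\w$ and $\w+\x$. Their $\delta$-values are $\chi$ and $2(ht-h-t)$, so only their orders remain to be computed.

Let $t\ge3$. If $j\w=0$, then $2$ and $h$ divide $j$. For such $j$ we have $j\w=\frac{j\chi}{2h}\z$, and this gives $N_\tau$. For $t=2$ we have $\w=-\y$ in $\overline G$. This element has order $mh/(m,2)$, and $\chi/2=-2$.

For all $t$, the equation $j(\w+\x)=0$ forces $j=sh$. Then $j(\w+\x)=s(ht-h-t)\z$, and this gives $N_F$. $\s$

\begin{cor}
Let $\chi>0$ and $d\in\Z$. Then $\sSn$ has infinitely many indecomposable objects with $\FS X\cong\Omega_{\mathcal S}^{-d}X$. In particular, infinitely many satisfy $\tS X\cong X$.
\end{cor}

\noindent{\bf Proof.} Apply Theorem 2.3 to $g=\w+(1-d)\x$. $\s$

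\subsection{Example.} For $\chi\le0$, Theorem 4.2 gives the following $\tS$-periods.
$$\begin{array}{c|l}
(n,t)&\text{periods}\\ \hline
(n,2)&mh/(m,2);\ \text{ also }mh/2\text{ if }m\text{ and }n\text{ are odd}\\
(2,3)&2m;\ \text{ also }6m\text{ if }3\nmid m\\
(2,4)&3m;\ \text{ also }6m\text{ if }2\nmid m\\
(2,5)&6m\\
(3,3)&4m\\
(4,3)&10m\\
(2,6),\ (5,3)&1,\ 2,\ 3,\ 6\\
(3,4)&1,\ 2,\ 4
\end{array}$$
For $(n,t,m)=(3,2,1)$, $(3,3,1)$, $(2,2,2)$ and $(3,2,2)$, this agrees with the Auslander-Reiten quivers drawn in [XZZ].

For $\mathcal S_2(\A(m,6))$ the order of $\tS$ is $6$ for every $m$, whereas the bound of [XZZ] is $6m$. For $\mathcal S_2(\A(11,7))$ the order of $\FS$ is $3$, whereas the bound is $33$. For subgroups of $p^t$-bounded abelian groups, all four $\tS$-periods $1,2,3,6$ occur if and only if $t\ge6$.

\section{\bf Appendix: Proof of Lemma 2.2}

{\bf Step 1.} By (2.4), $\xi'$ is topologically nilpotent. So every $\phi=\sum y^j\phi_j$ in $\Hom_V(M,M')[[y]]$ can be written uniquely as
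$$\phi=(y-\xi')\psi+\ev(\phi),\qquad \ev(\phi)=\sum\xi'^j\phi_j\in\Hom_V(M,M').$$
This division respects degrees.

Suppose that $1=Ds+sD$ on $X_w$. Applying $\ev$ to the upper left entry gives
$$1=\partial\ev(s_{11})+\ev(s_{11})\partial-\sum_{i+j=h-1}\xi^i\ev(s_{12})\xi^j.$$
The right side is divisible by $z$, by (2.4) and $\partial M\subseteq zM$. This is impossible, so $X_w\ne0$.

Let $\varphi=(\varphi_{ij}):X_w\to X_{w'}$ be a morphism. For $s=\left(\begin{smallmatrix}0&0\\s_1&s_2\end{smallmatrix}\right)$, the first row of $D's+sD$ is $((y-\xi')s_1,(y-\xi')s_2)$. So up to homotopy, $\varphi_{11}=\alpha$ and $\varphi_{12}=\beta$ do not involve $y$. The first row of $D'\varphi=\varphi D$ now reads
\begin{align*}
(y-\xi')\varphi_{21}&=\alpha\partial-\partial'\alpha-\beta q,\\
(y-\xi')\varphi_{22}&=y\alpha-\alpha\xi-\partial'\beta-\beta\partial.
\end{align*}
Applying $\ev$, we obtain
\begin{align}
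\alpha\partial-\partial'\alpha&=\sum_{b+c=h-1}\xi'^b\beta\xi^c,\\
\xi'\alpha-\alpha\xi&=\partial'\beta+\beta\partial.
\end{align}
Substituting back gives
$$\varphi_{22}=\alpha,\qquad \varphi_{21}=-\sum_{a+b+c=h-2}y^a\xi'^b\beta\xi^c.$$
By (2.4), $\varphi_{21}\equiv0$ modulo $(y,z)$. Thus $\varphi$ has the stated form.

\vskip5pt

{\bf Step 2.} The map $\beta$ is odd. Write $\beta\hat e_i^\pm=\sum_j\beta_{ji}^\pm\hat e_j'^\mp$. Since $\alpha$ and $\beta$ map $M$ into $M'$, we have
\begin{equation}
v(\alpha_{ji}^\pm)\ge\pm(a_j'-a_i),\qquad v(\beta_{ji}^\pm)\ge-|a_i+a_j'|.
\end{equation}
In case (T) this gives $v(\beta_{ji}^\pm)\ge-1$. In case (W) it gives $v(\beta_{ji}^\pm)\ge-\chi$: for odd $t$ all weights are $\pm\frac12$, and for even $t$ the number $\chi$ is even, so $\chi\ge2$.

From now on all maps are written as matrices in the bases of (2.3). On $M^-$ we have $\partial=\partial_0$, so (5.1) becomes
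$$\alpha^+-\alpha^-=\zeta^{-t}\sum_{b+c=h-1}\xi'^b\beta^-\xi^c.$$
Note that $(h-1)(t-2)-t=\chi+2$. In case (T), all entries of the right side therefore have valuation at least $1$.

In case (W), each of the factors $\xi'^b$ and $\xi^c$ passes at most one break, and a break lowers the valuation by $1$. So all entries have valuation at least $0$. If $i$ is the first element of a run, then $\xi^c$ passes no break when applied to $\hat e_i^-$. So the entries of the $i$-th column have valuation at least $1$.

By (5.3), one of $\alpha_{ji}^+,\alpha_{ji}^-$ has valuation at least $|a_j'-a_i|$. This proves $(i)$ and $(iv)$.

\vskip5pt

{\bf Step 3.} Restricting (5.2) to $M^+$ and to $M^-$, we get
\begin{align*}
\xi'\alpha^+-\alpha^+\xi&=\zeta^t(\beta^++\beta^-)-\zeta^{-t}\beta^-\xi^h,\\
\xi'\alpha^--\alpha^-\xi&=\zeta^t(\beta^++\beta^-)-\zeta^{-t}\xi'^h\beta^-.
\end{align*}
The entries of $\xi^h$ and $\xi'^h$ have valuation at least $2t+\chi-1$ in case (W), and at least $2t$ in case (T). So in both cases the last terms have entries of valuation at least $t-1$. Take the entry in position $(j+1,i)$, divide by $\lambda\zeta^{t-2}$, and use (5.3). This yields
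$$v\big(\zeta^{-\epsilon_j'}\alpha_{ji}^\pm-\zeta^{-\epsilon_i}\alpha_{j+1,i+1}^\pm\big)\ \ge\ 2-\max(1,|a_i+a'_{j+1}|)\ \ge\ 0.$$
Multiplying by $\zeta$ and taking residues gives $(ii)$. Under the hypotheses of $(iii)$ we have $a_{j+1}'=-a_j'=-a_i$. The lower bound is then $1$, and $(iii)$ follows. $\s$

\end{document}
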